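\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Graphs with a Unique Maximal Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matroid on the edge set of $K_n$ is an $H$-matroid if every copy of the graph $H$ is a circuit. Let $H$ be connected, with $s$ vertices and minimum degree at least two. We show that if there is a unique maximal $H$-matroid in the weak order for some $n\geq s^2$, then $H$ is $C_4$, $K_{2,2,2}$, or $K_s$ with the edges of a star, a triangle or a $K_4$ deleted. At least $\lfloor s/2\rfloor$ of these graphs do have a unique maximal matroid. We also disprove the submodularity conjecture of Jackson and Tanigawa for $H$-matroids. For arbitrary prescribed circuits, we show that deciding unique maximality and computing ranks in the unique maximal matroid are both EXP-hard.
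\end{abstract}

\section{Introduction}

\subsection{The unique maximality problem for graphs}

Let $E$ be a finite set and $\cX\subseteq 2^E$. An \emph{$\cX$-matroid} is a matroid on $E$ which has every member of $\cX$ as a circuit. We write $\cM_1\preceq\cM_2$ if all independent sets of $\cM_1$ are independent in $\cM_2$. This is the \emph{weak order}. When $E=E(K_n)$ and $\cX$ consists of the copies of a graph $H$, we speak of \emph{$H$-matroids on $K_n$}. Jackson and Tanigawa~\cite{JT} asked when there is a unique maximal $\cX$-matroid, and how to describe its rank function.

The question comes from rigidity theory. Clinch, Jackson and Tanigawa~\cite{CJT1,CJT2} proved that there is a unique maximal $K_5$-matroid, and it has recently been identified with the generic 3-dimensional rigidity matroid~\cite{Gr}. Sitharam and Vince~\cite{SV} asserted that every graph $H$ has a unique maximal matroid, and Pap~\cite{Pap} refuted this with $H=C_5$. Further graphs were treated one at a time in~\cite{JT}. Uniqueness holds for $K_3$, $K_4$ and $C_4$, and for $K_4$, $K_5$ and $K_6$ with an edge deleted. It fails for $K_{2,3}$ and for cycles of length at least five. Several other candidates for unique maximal matroids were ruled out in~\cite{BT,Ty}.

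Our main result applies to all graphs at once. It shows that the known positive examples of unbounded rank are close to being the only ones.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with $s$ vertices, none of them isolated, and let $n\geq s^2$. Suppose there is a unique maximal $H$-matroid $\cM$ on $K_n$. Then either $\rank\cM\leq\binom s2$, or $H$ is one of the following graphs:
\begin{enumerate}
\item[(a)] $K_s$ with the edges of a (possibly empty) star deleted;
\item[(b)] $K_s$ with the edges of a $K_3$ or a $K_4$ deleted;
\item[(c)] $C_4$ or $K_{2,2,2}$.
\end{enumerate}
If $H$ is connected and has minimum degree at least two, then $\rank\cM>\binom s2$.
\end{theorem}

Each of the three cases occurs. For (c) this is the result of~\cite{JT} on $C_4$. For (a) and (b) we have the following.

\begin{theorem}\label{thm:pos}
There is a unique maximal $H$-matroid on $K_n$ for all $n\geq s$ if
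\begin{enumerate}
\item[(a)] $H$ is $K_s$ with a star deleted and its minimum degree $\delta$ satisfies $2\leq\delta\leq s/2+1$, or
\item[(b)] $H$ is $K_5$ with a triangle deleted.
\end{enumerate}
\end{theorem}

Thus, among the $2^{\Theta(s^2)}$ connected graphs with $s\geq3$ vertices and minimum degree at least two, the number with a unique maximal matroid for large $n$ lies between $\lfloor s/2\rfloor$ and $s+1$. The only triangle-free one is $C_4$.

The classification is not complete. We do not decide the remaining graphs in the list, which include the graphs $K_{d+2}$, $d\geq4$, of the maximality conjecture~\cite[Conjecture 6.2]{JT}. Nor do we classify the examples of bounded rank.

To prove Theorem~\ref{thm:main} we estimate $d=r_\cM(K_s)-r_\cM(K_{s-1})$ in two ways. Let $c$ be the number of components of the complement of $H$. A relaxation argument shows that $K_{s-1}$ is independent, and this gives $d\leq c-1$. On the other hand, $\cM$ must lie above certain lifts of rigidity matroids, and these force $d\geq c$ for most graphs.

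\subsection{The submodularity conjecture}

A sequence $(X_1,\dots,X_k)$ of members of $\cX$ is \emph{proper} if no $X_i$ is contained in the union of its predecessors. For $F\subseteq E$, let $\val_\cX(F)$ be the minimum of $|F\cup X_1\cup\dots\cup X_k|-k$ over all proper sequences. If an $\cX$-matroid exists and $\val_\cX$ is submodular, then $\val_\cX$ is the rank function of the unique maximal $\cX$-matroid \cite[Lemma 1.2]{JT}. Conjecture 1.3 of~\cite{JT} states that, conversely, unique maximality implies that $\val_\cX$ is submodular.

Liwski and Mohammadi~\cite{LM} gave a counterexample on seven elements, which is not of the graph type studied in~\cite{JT}. Theorem~\ref{thm:main} shows that, when $n\geq s^2$, the conjecture is true for all connected graphs of minimum degree at least two outside our list, since neither property holds. It is nevertheless false for $H$-matroids, by an unbounded margin.

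\begin{theorem}\label{thm:counter}
Let $H$ consist of three vertex-disjoint triangles and one edge joining two of them. For $n\geq10$, the uniform matroid of rank $9$ is the unique maximal $H$-matroid on $K_n$, but $\val_H(K_n)\geq n/2$. Hence $\val_H$ is not submodular when $n\geq19$.
\end{theorem}

The quantity $\val_H(K_n)$ is the weak saturation number of $H$. Terekhov and Zhukovskii~\cite{TZ} showed that this number can exceed every matroid lower bound. The additional point here is that a gap can occur together with unique maximality.

\subsection{Arbitrary families}

The conjecture was motivated by the search for short certificates of dependence. For arbitrary families, no other formula can provide them unless $\mathrm{NP}=\mathrm{EXP}$.

\begin{theorem}\label{thm:exp}
The following problems are EXP-hard when $\cX$ is given as a list.
\begin{enumerate}
\item[(a)] Given that there is a unique maximal $\cX$-matroid, decide whether a given set is dependent in it.
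\item[(b)] Given that there is an $\cX$-matroid, decide whether there is a unique maximal one.
\end{enumerate}
\end{theorem}

The sizes of the circuits in our reduction are not bounded.

\medskip

We use the following notation. Graphs are identified with their edge sets. We write $K(U)$ for the complete graph on $U$, $K(U;W)$ for the complete bipartite graph with sides $U$ and $W$, and $\bar H$ for the complement of $H$ on $V(H)$. A vertex is \emph{dominating} if it is adjacent to all other vertices. The \emph{nullity} of a set $F$ in a matroid is $|F|-r(F)$. A set is \emph{cyclic} if it is a union of circuits. Every proper subset of a cyclic set has smaller nullity. A matroid on $K_n$ is \emph{symmetric} if it is invariant under all permutations of the vertices.

In Sections 2--5, $H$, $s$, $n$ and $\cM$ are as in Theorem~\ref{thm:main}. The graph $H$ has $m$ edges and minimum degree $\delta$, and $\bar H$ has $c$ components. Rank and closure are taken in $\cM$ unless stated otherwise. As the poset is finite, $\cN\preceq\cM$ for every $H$-matroid $\cN$. In particular, $\cM$ is symmetric.

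\section{Properties of a Unique Maximal Matroid}

\subsection{Dependent flats}

Our first lemma is a form of the covering property of free elevations from~\cite{CJT2}. We give a direct proof.

\begin{lemma}\label{lem:flat}
Every dependent flat of $\cM$ contains a copy of $H$.
\end{lemma}
\begin{proof}
Suppose not. Let $F$ be a minimal dependent flat containing no copy of $H$, and let $k=r(F)$. By minimality, all $k$-subsets of $F$ are independent. The uniform matroid of rank $m-1$ is an $H$-matroid, so all sets of size less than $m$ are independent in $\cM$. Hence $m\leq k+1$.

Let $\mathcal I$ consist of the independent sets of $\cM$ of size at most $k+1$ and the $(k+1)$-subsets of $F$. This family is closed under taking subsets. Let $I,J\in\mathcal I$ with $|I|<|J|$. Then $I$ is independent in $\cM$. If some $e\in J$ lies outside $\cl(I)$, then $I+e\in\mathcal I$. Otherwise $J$ is dependent in $\cM$, so it is a $(k+1)$-subset of $F$. This forces $\cl(I)=F$, and $I+e\in\mathcal I$ for every $e\in J\setminus I$.

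Thus $\mathcal I$ defines a matroid $\cN$. Each copy of $H$ is a circuit of $\cN$, since it has at most $k+1$ edges and is not contained in $F$. But $\cN\not\preceq\cM$, a contradiction.
\end{proof}

\subsection{Ranks of complete subgraphs}

Put $d_j=r(K_j)-r(K_{j-1})$. Such increments are standard in the study of symmetric matroids, see~\cite{Ksym,TZ}.

\begin{lemma}\label{lem:inc}
\begin{enumerate}
\item[(a)] If $|U|=j-1$ and $v\notin U$, then the edges from $v$ to $U$ form a uniform matroid of rank $d_j$ in $\cM/K(U)$.
\item[(b)] $\delta-1\geq d_s\geq d_{s+1}\geq\dots\geq d_n$.
\item[(c)] If $|U|=j\geq s-1$ and $d_{j+2}\geq1$, then $K(U)$ is a flat.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the symmetry of $\cM$.

Let $|U|=j-1\geq s-1$. Any $\delta$ edges from $v$ to $U$ form a copy of $H$ with some edges of $K(U)$. Hence $d_j\leq\delta-1<|U|$. Any $d_j+1$ edges from $v$ to $U$ are dependent in $\cM/K(U)$, and they remain dependent when $U$ is enlarged. This gives (b).

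In (c) we have $d_{j+1}\geq d_{j+2}\geq1$. By (a), $K(U)$ spans no edge with exactly one end in $U$. An edge $vw$ with no end in $U$ is not spanned even by $K(U+v)$.
\end{proof}

\begin{lemma}\label{lem:base}
Suppose $\rank\cM>\binom s2$. Then $d_s\geq1$, $\delta\geq2$, $K_{s-1}$ is independent, and $K_s$ has nullity $s-1-d_s$.

Suppose in addition that $d_s=\delta-1$, and let $v$ be a vertex of degree $\delta$ in $H$. Then the non-neighbours of $v$ induce a complete or an edgeless subgraph of $H$.
\end{lemma}
\begin{proof}
If $d_{s+1}=0$ then $\rank\cM=r(K_s)\leq\binom s2$. Hence $\delta-1\geq d_s\geq d_{s+1}\geq1$. By Lemma~\ref{lem:inc}(c), $K_{s-1}$ is a flat. It has too few vertices to contain $H$, so it is independent by Lemma~\ref{lem:flat}. The value of the nullity of $K_s$ follows.

If $d_s=\delta-1$, then $H\cup K(V(H)-v)$ has nullity one, so $H$ is its only circuit. By symmetry, $H$ is invariant under all permutations of the non-neighbours of $v$.
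\end{proof}

\section{Unions of Copies of $H$}

We now bound $d_s$ from above by finding a long chain of cyclic sets in $K_s$.

\begin{lemma}\label{lem:upper}
Suppose $\rank\cM>\binom s2$. Then $d_s\leq c-1$. If $H$ has a dominating vertex, then $d_s\leq c-2$.
\end{lemma}
\begin{proof}
For nonempty $W\subseteq V(H)$, let $H_W$ be the union of the images of $H$ under all permutations of $W$. This is a cyclic subset of $K(V(H))$. It increases with $W$, and it equals $H$ when $|W|=1$. Let $A(W)$ be the set of vertices outside $W$ with no $H$-neighbour in $W$. We claim that, for $v\notin W$,
\begin{equation}\label{eq:strict}
N_{\bar H}(v)\setminus W\neq A(W)-v\quad\Longrightarrow\quad H_W\neq H_{W+v}.
\end{equation}
Indeed, if a vertex $u$ lies only in the set on the left of the inequality, then $uv\in H_{W+v}\setminus H_W$. If it lies only in the set on the right, then $uw\in H_{W+v}\setminus H_W$ for every $w\in W$.

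Start with $|W|=1$ and add one vertex at a time. If (\ref{eq:strict}) applies at $k$ steps, then $K_s$ has nullity at least $k+1$, and $d_s\leq s-2-k$ by Lemma~\ref{lem:base}. So we need $k=s-c$ when $H$ has a dominating vertex, and $k=s-c-1$ otherwise. Fix a spanning tree in each component of $\bar H$.

\paragraph{Case 1: $H$ has a dominating vertex $z$.}
Start with $W=\{z\}$. Then $A(W)=\emptyset$ throughout. Move leaves of the trees into $W$, one at a time, until one vertex of each other tree remains. Each added vertex has an $\bar H$-neighbour outside $W$, so (\ref{eq:strict}) applies at all $s-c$ steps.

\paragraph{Case 2: $H$ has no dominating vertex and $c\geq2$.}
Every tree has at least two vertices. Let $z_1,z_2$ be leaves of different trees. Start with $W=\{z_1\}$ and add $z_2$. The tree neighbour of $z_2$ is adjacent to $z_1$ in $H$, so (\ref{eq:strict}) applies. From now on $A(W)=\emptyset$. Continue to move leaves until one vertex of each tree remains. This gives $s-c-1$ steps in total.

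\paragraph{Case 3: $c=1$.}
We keep $\bar H-W$ connected, starting with a leaf of the tree. Suppose $\bar H-W$ has at least two vertices. If $A(W)=\emptyset$, add any vertex which is not a cut vertex of $\bar H-W$.

Otherwise choose $u\in A(W)$, and add a vertex $v$ at maximum distance from $u$ in $\bar H-W$. This is not a cut vertex. The vertex $u$ has an $H$-neighbour, which must lie outside $W$. Hence $v$ is at distance at least two from $u$, and (\ref{eq:strict}) applies. We obtain $s-2$ steps.
\end{proof}

\section{$H$-Matroids from Rigidity}

The lower bounds on $d_s$ come from Higgs lifts.

\begin{lemma}\label{lem:lift}
Suppose $H$ is cyclic in a symmetric matroid $\cN$ on $K_n$. Then $\rank\cM\geq\rank\cN$. If $\rank\cN\geq an-\binom{a+1}2$ for an integer $a$ with $1\leq a\leq s-1$, then $d_s\geq a$.
\end{lemma}
\begin{proof}
Let $\eta\geq1$ be the nullity of $H$ in $\cN$. The sets of nullity at most $\eta-1$ in $\cN$ are the independent sets of a matroid, namely the union of $\cN$ and the uniform matroid of rank $\eta-1$. Since $H$ is cyclic and $\cN$ is symmetric, this is an $H$-matroid. Hence $\rank\cM\geq\rank\cN$.

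If $d_s\leq a-1$, then Lemma~\ref{lem:inc}(b) gives
\[
\rank\cM\leq\binom{s-1}2+(a-1)n<an-\binom{a+1}2,
\]
since $n\geq s^2>\binom{s-1}2+\binom s2$.
\end{proof}

\begin{lemma}\label{lem:conn}
If $H$ is connected and $\delta\geq2$, then $\rank\cM\geq n-1>\binom{s+1}2$.
\end{lemma}
\begin{proof}
If $H$ is a cycle, apply Lemma~\ref{lem:lift} to the cycle matroid of $K_n$. Otherwise every component of $H-e$ contains a cycle, for each edge $e$. Then $H$ is cyclic in the bicircular matroid of $K_n$, which has rank $n$. The last inequality holds because $s\geq3$.
\end{proof}

Let $\cR_a$ be the generic $a$-dimensional rigidity matroid on $K_n$. We need the following facts, see~\cite{W}.
\begin{itemize}
\item $\cR_a$ is symmetric, $K_j$ has rank $aj-\binom{a+1}2$ for $j\geq a$, and $K_{a+2}$ is a circuit. Every circuit has minimum degree at least $a+1$.
\item $\cR_1$ is the cycle matroid. The circuits of $\cR_2$ are the minimal nonempty sets $F$ with $|F|>2|V(F)|-3$. The octahedron $K_{2,2,2}$ is a base of $K_6$ in $\cR_3$.
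\item Adding a dominating vertex to a circuit of $\cR_a$ gives a circuit of $\cR_{a+1}$ \cite[Lemma 5.3]{GGJ}. This operation is called \emph{coning}.
\end{itemize}
We also use Kalai's $2$-hyperconnectivity matroid~\cite{Khyp}. It is symmetric, has rank $2n-3$, and has $K_{3,3}$ as a circuit.

\begin{lemma}\label{lem:lower}
Suppose $c\geq2$. Then $d_s\geq c-2$. In addition:
\begin{enumerate}
\item[(a)] if $\delta\geq c$, then $d_s\geq c-1$;
\item[(b)] if $H$ has no dominating vertex, $\delta\geq3$ and $H\neq K_{2,2,2}$, then $d_s\geq c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the vertex sets of the components of $\bar H$ \emph{parts}. An edge of $H$ is \emph{inner} if it lies within a part, and is a \emph{cross edge} otherwise. All pairs of vertices in different parts are cross edges. By Lemma~\ref{lem:lift}, it is enough to cover $H$ by circuits of a suitable matroid.

Every edge lies in a copy of $K_c$ in $H$. So $H$ is cyclic in $\cR_{c-2}$ when $c\geq3$, and the first assertion follows.

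\medskip\noindent
(a) We use $\cR_{c-1}$. Every inner edge lies in a $K_{c+1}$. Suppose two parts have more than one vertex. Then every cross edge lies in a $(c-2)$-fold cone over $C_4$, which is a circuit. Otherwise $\delta\geq c$ implies that exactly one part has more than one vertex, and that each of its vertices is on an inner edge. In this case every cross edge also lies in a $K_{c+1}$.

\medskip\noindent
(b) Every part has at least two vertices. Suppose first that $c\geq3$. We use $\cR_c$. An inner edge $e$ lies in an $\cR_3$-circuit contained in $K_{2,2,2}+e$. We cone this circuit with one vertex from each remaining part.

If $c\geq4$, then every cross edge lies in a copy of $K_{2,2,2,2}$ on four parts. This graph is edge-transitive and has $24>22$ edges, so it is cyclic in $\cR_4$, and we can cone as before.

If $c=3$, then some part has at least three vertices, since a part of size two contains no edge and $H\neq K_{2,2,2}$. So every cross edge lies in a $K_{2,2,3}$. This graph has $16>15$ edges and is therefore dependent in $\cR_3$. Its two edge orbits form a $C_4$ and a $K_{3,4}$, both of which are independent. So a circuit meets both orbits, and $K_{2,2,3}$ is cyclic.

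Now suppose $c=2$. If there is no inner edge, then $\delta\geq3$ implies that every edge lies in a $K_{3,3}$, and we use the hyperconnectivity matroid. Otherwise we use $\cR_2$. If both parts have at least three vertices, then every edge lies in a copy of $K_{3,3}$ plus one edge, which is a circuit.

The remaining possibility is that one part is a pair $\{x,y\}$. As $\delta\geq3$, every vertex of the other part is on an inner edge. That part is connected in $\bar H$, so there are at least two inner edges. Any two inner edges, together with all edges from their ends to $x$ and $y$, form a circuit of $\cR_2$. These circuits cover $H$.
\end{proof}

\section{The Classification}

Three families of graphs survive the bounds of Sections 3 and 4 and have to be excluded separately. The dependent set used for the first family is modelled on the complete bipartite circuits of symmetric tensor matroids~\cite{JT2}.

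\begin{lemma}\label{lem:split}
Suppose $H$ is $K_s$ with the edges of a $K_t$ deleted, $\delta=s-t\geq2$, and $d_s=\delta-1$. Then $t\leq4$.
\end{lemma}
\begin{proof}
Let $V=V(H)$ and $\rho=r(K(V))$. By Lemmas~\ref{lem:conn} and~\ref{lem:base}, $K(V)$ has nullity $t$. It is a flat, since $d_{s+2}=0$ would give $\rank\cM\leq\binom{s+1}2$.

For $W\subset V$ with $1\leq|W|\leq t$, put $G_W=K(V)\setminus K(W)$. This is a union of copies of $H$, so its nullity increases strictly as $W$ shrinks. The nullity is $1$ when $|W|=t$, and is $t$ when $|W|=1$. Hence it always equals $t-|W|+1$, and
\[
r(G_W)=\rho-\binom{|W|-1}2 .
\]
Suppose $t\geq5$. Choose disjoint $A,B\subset V$ with $|A|=3$ and $|B|=t-2$, and put $G=G_A\cap G_B$. Since $G_A\cup G_B=K(V)$, submodularity gives
\[
r(G)\leq\rho-1-\binom{t-3}2=|G|-1 .
\]
Thus $G$ is dependent, and its rank is less than those of $G_A$ and $G_B$.

If $\cl(G)$ contained an edge of $K(A)$, then by symmetry it would contain $G\cup K(A)=G_B$, which is impossible. Similarly it contains no edge of $K(B)$. Hence $G$ is a flat. The edges of $K(V)\setminus G$ cover $t+1$ vertices, so $G$ contains no copy of $H$. This contradicts Lemma~\ref{lem:flat}.
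\end{proof}

The first half of the next proof is a weak saturation argument for $K_{2,q}$. The weak saturation number of this graph was determined in~\cite{MMT}.

\begin{lemma}\label{lem:two}
If $s\geq5$, then $H$ is neither $K_{2,s-2}$ nor $K_{s-1}$ with one edge subdivided.
\end{lemma}
\begin{proof}
Suppose $H$ is one of these graphs, and put $\ell=\binom{s-1}2$. We have $\delta=2$, so $d_j\leq1$ for $j\geq s$. If $d_j=0$, then $n-1\leq\rank\cM\leq\ell+j-s$. Since $n\geq s^2$, it follows that
\[
d_j=1\qquad\text{for } s\leq j\leq\ell+2s.
\]
By Lemmas~\ref{lem:inc}(a) and~\ref{lem:base}, a graph on at most $\ell+2s$ vertices is independent if it is obtained from $K_{s-1}$ by attaching pendant edges.

\paragraph{Case 1: $H=K_{2,q}$ with $q=s-2\geq3$.}
Every flat $F$ obeys the following rule: if $x$ and $y$ have $q-1$ common neighbours in $F$, then they have the same neighbours outside $\{x,y\}$.

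Choose disjoint sets $C,D$ of size $q-1$, vertices $a,b\in D$, and a further vertex $w$. Form $G$ from $K(C\cup\{a,b\})$ by joining each vertex of $D\setminus\{a,b\}$ to one vertex of $C$, and adding the edge $wa$. Then $G$ is independent. We apply the rule in $F=\cl(G-ab)$ four times.
\begin{itemize}
\item Applied to pairs in $C$, it gives $K(C;D)\subseteq F$.
\item Applied to pairs in $D$, it shows that $w$ is joined to all of $D$.
\item Applied to $w$ and each vertex of $C$, it shows that $w$ is joined to all of $C$.
\item Applied to $w$ and $a$, it gives $ab\in F$.
\end{itemize}
This contradicts the independence of $G$.

\paragraph{Case 2: $H$ is $K_{s-1}$ with one edge subdivided.}
Choose disjoint sets $T,W$ with $|T|=s-1$ and $|W|=\ell$, and vertices $x,y\in T$. The graph $G=K(T)\cup K(\{x\};W)$ is independent. For each $v\in W$, the graph $K(T)-xy+vx+vy$ is a copy of $H$. Hence $F=\cl(K(\{x,y\};W))$ is contained in $\cl(G-xy)$, and $xy\notin F$.

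The graph $K(\{x,y\};W)$ has $2\ell$ edges. It lies in the flat $K(W\cup\{x,y\})$, whose rank is $2\ell+3-s$. So $F$ is dependent, and it contains a copy of $H$ by Lemma~\ref{lem:flat}. As $H$ has a triangle, $F$ contains an edge of $K(W)$. By symmetry it contains all of $K(W\cup\{x,y\})-xy$. But this graph spans $xy$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is contained in Lemma~\ref{lem:conn}. Suppose $\rank\cM>\binom s2$. Lemmas~\ref{lem:base} and~\ref{lem:upper} give $\delta\geq2$ and $1\leq d_s\leq c-1$, so $c\geq2$. Let $v$ be a vertex of degree $\delta$. It is adjacent to every vertex outside its own component of $\bar H$, so $\delta\geq c-1$.

Suppose first that $H$ has a dominating vertex. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $d_s=c-2$ and $\delta=c-1$. Hence all components of $\bar H$ not containing $v$ are single vertices, and these are exactly the neighbours of $v$. Since $d_s=\delta-1$, the non-neighbours of $v$ induce a complete or an edgeless graph by Lemma~\ref{lem:base}. Accordingly, the edges of $\bar H$ form a star or a complete graph. The complete graph has at most four vertices by Lemma~\ref{lem:split}. So (a) or (b) holds.

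Now suppose that $H$ has no dominating vertex and $H\neq K_{2,2,2}$. Lemmas~\ref{lem:upper} and~\ref{lem:lower}(b) give $\delta=2$. Each component of $\bar H$ has at least two vertices. Hence $c=2$, and the neighbours of $v$ form a component of $\bar H$ of size two. As $d_s=1=\delta-1$, Lemma~\ref{lem:base} shows that $H$ is $K_{2,s-2}$ or $K_{s-1}$ with one edge subdivided. By Lemma~\ref{lem:two} we have $s=4$, and so $H=C_4$.
\end{proof}

\section{Examples of Uniqueness}

Part (a) of Theorem~\ref{thm:pos} follows the method of~\cite[Section 4]{JT}. Count matroids were used in the same way by Pikhurko~\cite{P} to compute weak saturation numbers.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
(a) Put $a=\delta-1$ and $b=a(s-1)-\binom{s-1}2$. Let $\cN$ be the count matroid whose circuits are the minimal nonempty sets $F$ with $|F|>a|V(F)|-b$.

The function $\binom j2-aj+b$ is convex in $j$ and vanishes at $j=s-1$. At $j=2$ it equals $(s-3)(a-s/2)\leq0$. So $K_{s-1}$ is independent in $\cN$. Since $H$ has $as-b+1$ edges, it is a circuit of $\cN$.

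Let $j\geq s-1$. In any $H$-matroid, $K_j$ is spanned by $K_{s-1}$ together with $a$ edges from each further vertex to the preceding ones. So it has rank at most $aj-b$. Every circuit of $\cN$ has at least $s$ vertices, and is therefore dependent in every $H$-matroid. Hence $\cN$ is the unique maximal $H$-matroid.

\medskip\noindent
(b) The \emph{book} with \emph{spine} $\{x,y\}$ is the set of all edges of $K_n$ which meet $\{x,y\}$. Call a set $F$ \emph{dense} if $|F|\geq|V(F)|+3$, or if $F$ lies in a book and $|F|\geq|V(F)|+2$.

Let $j\geq4$. In any $H$-matroid, $K_j$ has rank at most $j+2$, and the part of a book on $j$ vertices including its spine has rank at most $j+1$. In both cases this follows by starting from four vertices and adding one edge for each further vertex. So dense sets are dependent in every $H$-matroid. Since $H$ is a minimal dense set, it remains to verify circuit elimination for the minimal dense sets.

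Let $C,C'$ be two of them, let $e\in C\cap C'$, and let $k=|V(C)\cap V(C')|$. The set $C\cap C'$ is not dense. So it has at most $k+2$ edges, and at most $k+1$ if $C$ or $C'$ lies in a book. If they lie in books with different spines, then $C\cap C'$ is contained in a star plus one edge or in a $4$-cycle, so it has at most $k$ edges.

Put $F=(C\cup C')-e$. If $C$ and $C'$ lie in a common book, these bounds give $|F|\geq|V(C\cup C')|+2$. In all other cases they give $|F|\geq|V(C\cup C')|+3$. Hence $F$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Consider any $H$-matroid on $K_n$. Three disjoint triangles are independent, and they span every edge joining two of them. Hence every copy of $K_9$ has rank $9$. Every copy of $K_6$ has rank at least $7$, since it contains a proper subgraph of $H$ with seven edges.

Suppose that $|S|=10$ and $r(K(S))>9$. Let $v\in S$. If the flat $\cl(K(S-v))$ contained an edge $vx$ with $x\in S$, then it would contain every edge $vy$ with $y\in S$, by a copy of $H$ using the triangle $vxy$. It would then contain $K(S)$, which is impossible. Hence $r(K(U+v))>r(K(U))$ for all nonempty $U\subseteq S-v$. Adding three vertices to a $6$-set now gives a copy of $K_9$ of rank at least $10$, a contradiction.

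Thus every copy of $K_{10}$ has rank $9$. It follows that all copies of $K_9$ have the same closure, and the matroid has rank $9$. The uniform matroid of rank $9$ is an $H$-matroid, so it is the unique maximal one.

Let $(H_1,\dots,H_k)$ be a proper sequence of copies of $H$. Mark one edge of each $H_i$ which lies in no earlier copy. The first copy containing a vertex $v$ has at least two edges at $v$, and at most one of them is marked. If no copy contains $v$, then no edge at $v$ is marked. So the $\binom n2-k$ unmarked edges cover all vertices, and $\val_H(K_n)\geq n/2$. When $n\geq19$ this exceeds $9$, so $\val_H$ is not submodular by \cite[Lemma 1.2]{JT}.
\end{proof}

\section{Matroids from Biased Graphs}

A set of cycles in a loopless multigraph is a \emph{linear class} if no theta subgraph contains exactly two of its members. An intersection of linear classes is a linear class. So every set $\cB_0$ of cycles lies in a smallest linear class $\langle\cB_0\rangle$.

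\subsection{Generating a linear class}

The topological view of linear classes in the next proof is that of DeVos, Funk and Pivotto~\cite{DFP}. The simulation of machine steps by annuli follows the idea of the $S$-machines of Sapir, Birget and Rips~\cite{SBR}.

\begin{lemma}\label{lem:linear}
Given a multigraph $\Gamma$, a list $\cB_0$ of cycles and a cycle $C$, it is EXP-hard to decide whether $C\in\langle\cB_0\rangle$.
\end{lemma}
\begin{proof}
Fix an alternating Turing machine which works in linear space and accepts an EXP-complete language~\cite{CKS}. On a given input, its configurations are words of length $k$ over a fixed alphabet $\Sigma$, with the state recorded at the head position. We may assume that there is one accepting configuration $p^*$, and that each configuration $p$ has a type, $\wedge$ or $\vee$, and two successors $p_0,p_1$. A halting configuration is its own successor.

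Let $\alpha$ be the least $\{0,1\}$-valued function such that $\alpha(p^*)=1$ and $\alpha(p)$ is the conjunction or disjunction of $\alpha(p_0)$ and $\alpha(p_1)$, according to the type of $p$. We have to evaluate $\alpha$ at the initial configuration.

A \emph{box} is a nonempty set $P_1\times\dots\times P_k\subseteq\Sigma^k$. Fixing the head position, the state and the scanned symbol partitions the configurations into $O(k)$ boxes. On each of them the type is constant, and the maps $p\mapsto p_i$ act by injections on the coordinates.

\paragraph{The construction.}
Let $\Theta$ consist of two poles joined by three internally disjoint \emph{tracks}. Each track is a path of length $6k$ in which every edge is replaced by $|\Sigma|$ parallel edges, labelled by $\Sigma$. For $p\in\Sigma^k$, let $u_t(p)$ be the path in track $t$ which spells $p$ six times, and let $Z_{tt'}(p)=u_t(p)\cup u_{t'}(p)$. For a box $P$, let $R_{tt'}(P)$ be the union of the cycles $Z_{tt'}(p)$ with $p\in P$.

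Take three disjoint copies $\Theta^0,\Theta^1,\Theta^2$ of $\Theta$, and write $Z(p)$ for $Z^2_{13}(p)$. For a configuration $p$ and $i\in\{0,1\}$, give the cycles $Z^i_{13}(p)$, $Z^i_{12}(p)$, $Z^i_{23}(p)$ the respective \emph{partners}
\[
Z(p),\ Z(p_0),\ Z(p_1)\ \text{ if $p$ has type $\wedge$},\qquad
Z(p),\ Z(p_i),\ Z(p_i)\ \text{ if $p$ has type $\vee$}.
\]
For each of our $O(k)$ boxes $P$ and each graph $R=R^i_{tt'}(P)$ with $i\in\{0,1\}$, the partner map is induced by an isomorphism $\psi$ from $R$ to some $R^2_{13}(P')$. Add a new edge $v\psi(v)$ for each vertex $v$ of $R$. For each edge $e$ of $R$, put in $\cB_0$ the $4$-cycle formed by $e$, $\psi(e)$ and two of these new edges. Finally put $Z(p^*)$ in $\cB_0$. The resulting graph $\Gamma$ and list $\cB_0$ have polynomial size.

We claim that $Z(p)\in\langle\cB_0\rangle$ if and only if $\alpha(p)=1$. The lemma follows by taking $p$ to be the initial configuration.

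\paragraph{Sufficiency.}
A cycle and its partner are the two ends of a prism whose $4$-cycles lie in $\cB_0$. Adding these $4$-cycles modulo two, in cyclic order, transforms one end into the other. Each step passes between two cycles of a theta graph whose third cycle is in $\cB_0$. So a cycle lies in $\langle\cB_0\rangle$ exactly when its partner does. Moreover, $Z^i_{12}(p)$, $Z^i_{23}(p)$ and $Z^i_{13}(p)$ are the three cycles of a theta graph. Induction on the derivation of $\alpha(p)=1$ now gives $Z(p)\in\langle\cB_0\rangle$.

\paragraph{Necessity.}
Call $Z(p)$, and every cycle whose partner is $Z(p)$, \emph{true} if $\alpha(p)=1$. No other cycle is true. For each word and each $i$, the number of true cycles among the corresponding three cycles of $\Theta^i$ is $0$, $1$ or $3$.

Form a complex $Y$ by attaching discs to $\Gamma$ along the $4$-cycles of $\cB_0$ and along the true cycles. The cycles which are null-homotopic in $Y$ form a linear class containing $\cB_0$. So it suffices to show that $Z(p)$ is not null-homotopic when $\alpha(p)=0$. For a subgraph $R$ of $\Theta^i$, let $\hat R$ be $R$ together with the discs of the true cycles it contains. We show:
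\begin{equation}\label{eq:inj}
\text{if $R=R^i_{tt'}(P)$ for any box $P$, then $\pi_1(\hat R)\to\pi_1(\hat\Theta^i)$ is injective.}
\end{equation}

For each word $p$ with a true cycle in $\Theta^i$, add an edge $y_p$ between the poles. Replace the discs belonging to $p$ by discs along $u_t(p)y_p^{-1}$, one for each track $t$ used by these true cycles. Include in $\hat R$ the edges $y_p$ with $p\in P$, and those of their new discs which use the tracks of $R$. Since the number of true cycles is $1$ or $3$, this changes neither fundamental group.

Regard the edges as generators and the boundaries of the discs as relators. Each relator has length $6k+1$. Any $k$ consecutive track edges of a relator determine its track and its word. So distinct relators share only subwords of length at most $k$, and the presentation satisfies the small cancellation condition $C'(1/6)$.

By Greendlinger's lemma~\cite[Chapter V]{LS}, a null-homotopic closed path can therefore be contracted by cancelling backtracks and replacing more than half of a relator by the rest of it. More than half of a relator includes $k$ consecutive track edges. If these lie in $R$, then the whole disc lies in $\hat R$. So a path in $\hat R$ is contracted within $\hat R$, which proves (\ref{eq:inj}).

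Each isomorphism $\psi$ preserves true cycles. Hence, after adding $3$-cells, $Y$ is a graph of spaces with vertex spaces $\hat\Theta^i$ and edge spaces $\hat R$. By (\ref{eq:inj}) its edge maps are injective on fundamental groups, so each $\pi_1(\hat\Theta^i)$ embeds in $\pi_1(Y)$, see~\cite{SW}. If $\alpha(p)=0$, then (\ref{eq:inj}) for the box $\{p\}$ shows that $Z(p)$ is not null-homotopic in $\hat\Theta^2$, and hence not in $Y$.
\end{proof}

\subsection{Lift matroids}

Let $\cB$ be a linear class in a multigraph $G$, and let $z$ be a new element. The \emph{extended lift matroid} $L(\cB)$ has ground set $E(G)+z$. The rank of $F$ is its rank in the cycle matroid of $G$ if $z\notin F$ and all cycles in $F$ belong to $\cB$. Otherwise it is one more than the rank of $F-z$ in the cycle matroid. If $z$ is not a loop of a matroid $\cN$, and $\cN/z$ is the cycle matroid of $G$, then $\cN=L(\cB)$ for some linear class $\cB$, see~\cite[Section 3]{Z}.

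\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(a) Let $(\Gamma,\cB_0,C)$ be as in Lemma~\ref{lem:linear}. Obtain $G$ from $\Gamma$ by adding a complete graph $K$ of new edges on $V(\Gamma)$, and put $E=E(G)+z$. Let $\cX$ consist of the members of $\cB_0$ and the sets $D+z$, where $D$ is a triangle of $K$, a $2$-cycle with one edge in $\Gamma$ and one in $K$, or one fixed Hamilton cycle of $K$.

Let $\cN$ be an $\cX$-matroid. Each such $D$ is a circuit of $\cN/z$. The triangles and $2$-cycles show that every tree spans all edges on its vertex set in $\cN/z$. The Hamilton cycle shows that $\cN/z$ has rank at least $|V(G)|-1$. So $\cN/z$ is the cycle matroid of $G$, and $\cN=L(\cB)$ for some $\cB\supseteq\cB_0$. The rank formula gives $\cN\preceq\cN^*$, where $\cN^*=L(\langle\cB_0\rangle)$.

The cycles of $\Gamma$ form a linear class $\cB_1$ in $G$, and $\langle\cB_0\rangle\subseteq\cB_1$. Hence $\cN^*$ and $L(\cB_1)$ are both $\cX$-matroids. So $\cN^*$ is the unique maximal $\cX$-matroid, and $C$ is dependent in it if and only if $C\in\langle\cB_0\rangle$.

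\medskip\noindent
(b) Add new elements $z'$ and $y_e$ for $e\in C$. Let $\cX'$ consist of $\cX$, the triples $\{z',e,y_e\}$, and the set $\{z'\}\cup\{y_e:e\in C\}$. In every $\cX'$-matroid, $C+z'$ has rank at most $|C|$.

Each $\cX$-matroid $\cN$ extends to an $\cX'$-matroid as follows. Add $z'$ as a coloop if $C$ is a circuit of $\cN$, and freely in the closure of $C$ otherwise. Then add each $y_e$ freely on the line through $z'$ and $e$.

Suppose $C\in\langle\cB_0\rangle$. Then the restriction of any $\cX'$-matroid to $E+z'$ lies below $\cN^*$ with a coloop added. Its element $y_e$ lies on the line through $z'$ and $e$. By the rank formula for principal extensions, it lies below the extension of $\cN^*$. So there is a unique maximal $\cX'$-matroid.

Suppose $C\notin\langle\cB_0\rangle$. Then $C$ is independent in the extension of $\cN^*$, while $E+z'$ has rank $|V(G)|+1$ in the extension of $L(\cB_1)$. A unique maximal $\cX'$-matroid would have both properties. But the first implies $z'\in\cl(C)$, so that $E+z'$ has rank $|V(G)|$. Hence there is no unique maximal $\cX'$-matroid.
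\end{proof}

\end{document}
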